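\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tD}{\mathbf{D}}
\newcommand{\tE}{\mathbf{E}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Lie}{Lie}
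\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the classification of\\
stably Cayley semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear algebraic group is stably Cayley if its product with some split
torus is equivariantly birational to the Lie algebra of that product.
Borovoi and Kunyavski\u\i\ determined the semisimple groups with this
property over any field of characteristic $0$. We give a short proof of
their theorem, based on projecting character lattices and on counting free
orbits in permutation resolutions. The earlier classification of stably
Cayley simple groups is not assumed; it is proved along the way.

\medskip\noindent
2020 Mathematics Subject Classification: 20G15, 20C10.

\noindent
Keywords and Phrases: Stably Cayley group, quasi-permutation lattice,
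root system.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $k$ denotes a field of characteristic $0$, with algebraic
closure $\kbar$. A connected linear algebraic $k$-group $G$ acts on itself
by conjugation and on $\Lie(G)$ by the adjoint representation. Following
Lemire, Popov and Reichstein \cite{LPR}, one says that $G$ is {\em Cayley}
if these two $G$-varieties are equivariantly birational over $k$, and
{\em stably Cayley} if some product $G\times_k\Gm^r$ is Cayley. Semisimple
groups are understood to be connected.

The stably Cayley simple groups over $\kbar$ were found in \cite{LPR},
after work of Le Bruyn \cite{LB}, Lemire and Lorenz \cite{LL}, and Cortella
and Kunyavski\u\i\ \cite{CK}. Borovoi, Kunyavski\u\i, Lemire and Reichstein
\cite{BKLR} treated simple groups over $k$, and Borovoi and Kunyavski\u\i\
\cite{BK} settled the semisimple case. The answer involves the groups
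\begin{equation}\label{eq:groups}
\SL_3,\quad \PGL_n\ (n\ge2),\quad \SO_n\ (n\ge4),\quad
\Symp_{2n}\ (n\ge1),\quad \tG_2,
\end{equation}
all of which are simple except $\SO_4$.

\begin{theorem}[{\cite[Theorem 0.2]{BK}}]\label{thm:closed}
Suppose that $k$ is algebraically closed. The stably Cayley semisimple
$k$-groups are exactly the direct products of groups from
\eqref{eq:groups}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.3]{BK}}]\label{thm:general}
Over an arbitrary field $k$ of characteristic $0$, the stably Cayley
semisimple $k$-groups are exactly the direct products of Weil restrictions
$R_{l_j/k}H_j$, where $l_j/k$ is a finite field extension and $H_j$ is an
$l_j$-form of a group from \eqref{eq:groups}, other than an outer form of
$\PGL_{2n}$ with $n\ge2$.
\end{theorem}

The purpose of this paper is to prove these theorems more simply. Like
\cite{BK}, we start from the criterion of \cite{LPR} and \cite{BKLR}, which
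translates the problem into one about lattices
(Proposition~\ref{prop:criterion}). From there the proof in \cite{BK}
constructs two families of non-quasi-permutation lattices and argues by
induction on the number of simple factors. It relies on the classification
in the simple case, on the case of products of groups of type $\tA_1$
\cite[Theorem 18.1]{BKLR}, on computations in \cite[Section 7]{LPR}, and on
Roiter's form of Schanuel's lemma. We use none of these results. Beyond the
criterion, we need only standard facts about semisimple groups, root
systems and cohomology of finite groups.

Two things shorten the argument. First, the quasi-permutation property
passes to suitable {\em projections} of a lattice, as well as to the
intersections used in \cite{BK}. With both operations available, every
negative case reduces to one of three lattices of rank at most $4$, or to
the weight lattice of $\SL_p$ for a prime $p$. Second, all of these
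lattices are excluded by means of one elementary formula for the number of
free orbits in a permutation resolution (Lemma~\ref{lem:free}).

Section~\ref{sec:prelim} contains the criterion and the two operations. In
Section~\ref{sec:four} we exclude the lattices just mentioned, and in
Section~\ref{sec:words} we draw a consequence for root subsystems whose
components are of type $\tA_{p-1}$. Theorems~\ref{thm:closed} and
\ref{thm:general} are proved in Sections~\ref{sec:closed} and
\ref{sec:general}. Appendix~\ref{app} gives the known resolutions which
show that the listed groups are stably Cayley.

\section{Preliminaries on lattices}\label{sec:prelim}

\begin{subsec}
Let $\Gamma$ be a finite group. A {\em $\Gamma$-lattice} is a
$\Gamma$-module that is free of finite rank over $\Z$. A finite
$\Gamma$-set $X$ gives the {\em permutation lattice} $\Z[X]$. It is
self-dual, and $H^1(H,\Z[X])=0$ for all subgroups $H\subset\Gamma$ by
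Shapiro's lemma. A $\Gamma$-lattice $L$ is {\em quasi-permutation} if it
fits into an exact sequence
\begin{equation}\label{eq:res}
0\to L\to\Z[X]\to\Z[X']\to0 .
\end{equation}
This property is preserved by restriction to subgroups. Put
$Y=\Hom(L,\Z)$. Dualizing \eqref{eq:res} and using $H^1(H,\Z[X'])=0$, we
get for every subgroup $H$ an exact sequence
\begin{equation}\label{eq:dual}
0\to\Z[X']^H\to\Z[X]^H\to Y^H\to0 .
\end{equation}
If $H$ is normal, the orbit sums identify $\Z[X]^H$ with the permutation
$\Gamma/H$-lattice $\Z[X/H]$, and likewise for $X'$.
\end{subsec}

Both parts of the next lemma are known. For (i) compare
\cite[Proposition 4.8]{LPR}. Part (ii) comes from \cite[Lemme 2]{CTS}; it
is applied to multinorm one tori in \cite{HKO}.

\begin{lemma}\label{lem:operations}
Let $L$ be a quasi-permutation $\Gamma$-lattice, and let $V=L\otimes\Q$.
\begin{itemize}
\item[\rm(i)] If $U\subset V$ is an invariant subspace and $\Gamma$ acts
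trivially on $V/U$, then $L\cap U$ is a quasi-permutation $\Gamma$-lattice.
\item[\rm(ii)] If $N\subset\Gamma$ is a normal subgroup and
$\pi\colon V\to V^N$ is the averaging projection, then $\pi(L)$ is a
quasi-permutation $\Gamma/N$-lattice.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The module $\Z[X]/(L\cap U)$ is an extension of $\Z[X']$ by the lattice
$L/(L\cap U)$, on which $\Gamma$ acts trivially. Since
$\Ext^1_\Gamma(\Z[X'],\Z)=H^1(\Gamma,\Z[X'])=0$, the extension splits, and
so $\Z[X]/(L\cap U)$ is a permutation lattice.

(ii) A linear form on $V$ is $N$-invariant exactly when it factors through
$\pi$. Hence $Y^N$ is the dual of $\pi(L)$, and it remains to dualize
\eqref{eq:dual} for $H=N$.
\end{proof}

\begin{subsec}\label{subsec:roots}
Let $R$ be a reduced root system in a $\Q$-vector space $V$, with Weyl
group $W$, root lattice $Q=Q(R)$ and weight lattice $P=P(R)$. An
{\em intermediate lattice} is a subgroup $L$ with $Q\subset L\subset P$. It
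is regarded as a $W$-lattice unless another group is specified. We use the
coordinates and the numbering of \cite[Planches I--IX]{Bou}. In particular,
\[
Q(\tD_n)=\Bigl\{x\in\Z^n : \sum x_i\text{ is even}\Bigr\},\qquad
P(\tD_n)=\Z^n+\Z\cdot(\half,\dots,\half),
\]
and these two lattices are dual to each other.

By a {\em subsystem} we mean any subset $R'\subset R$ that is a root system
in its span $U$. The {\em section} $L\cap U$ is an intermediate lattice for
$R'$, and $W(R')$ acts trivially on $V/U$. By
Lemma~\ref{lem:operations}(i), if $L$ is quasi-permutation, then so are all
its sections.
\end{subsec}

\begin{subsec}
Let $G$ be a semisimple $k$-group and $T\subset G$ a maximal $k$-torus. The
character group $L$ of $T_\kbar$ is an intermediate lattice for the root
system $R$ of $G_\kbar$. Denote by $\Gamma_G\subset\Aut(L)$ the group
generated by $W$ and the image of $\Gal(\kbar/k)$. It preserves $R$, and it
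equals $W$ exactly when $G$ is an inner form of a split group. The
$\Gamma_G$-lattice $L$ is the {\em character lattice} of $G$.
\end{subsec}

\begin{proposition}[{\cite[Theorem 1.3]{BKLR}; for $k=\kbar$,
\cite[Theorem 1.27]{LPR}}]\label{prop:criterion}
A semisimple $k$-group is stably Cayley if and only if its character
lattice is quasi-permutation.
\end{proposition}

\section{Some non-quasi-permutation lattices}\label{sec:four}

\begin{subsec}
For a $\Gamma$-module $M$ set
\[
\Phi_\Gamma(M)=M\Big/\sum_{g\in\Gamma,\ g\ne1}M^g .
\]
This is an additive functor. Put $\Lambda_\Gamma=\Phi_\Gamma(\Z[\Gamma])$.
If $\nu_g$ denotes the sum of the elements of $\langle g\rangle$, then
$\Z[\Gamma]^g=\nu_g\Z[\Gamma]$. Thus $\Lambda_\Gamma$ is the quotient of
the ring $\Z[\Gamma]$ by the relations $\nu_g=0$ for $g\neq1$. For example,
\begin{equation}\label{eq:two}
\Lambda_\Gamma=\Z/2\Z\quad\text{if }\ \Gamma\simeq(\Z/2\Z)^r,\ r\ge2,
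\end{equation}
because the relations say that every $g\ne1$ equals $-1$, and a product of
two distinct such elements then equals both $1$ and $-1$. For cyclic
$\Gamma$ one obtains a ring of cyclotomic integers, and the lemma below is
akin to the cyclotomic obstructions of Swan \cite{Sw} and Lenstra
\cite{Le}.

Given a sequence \eqref{eq:res} and a subgroup $H\subset\Gamma$, let $n_H$
be the number of orbits isomorphic to $\Gamma/H$ in $X$, minus the number
of such orbits in $X'$. In particular, $n_1$ counts free orbits. As before,
$Y$ is the dual of $L$.
\end{subsec}

\begin{lemma}\label{lem:free}
If $\Lambda_\Gamma\ne0$, then $n_1\ge0$ and
$\Phi_\Gamma(Y)\simeq\Lambda_\Gamma^{\,n_1}$ as abelian groups.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\Z[X]^g$ maps onto $Y^g$ for every $g$. Hence the
sequence
\[
\Phi_\Gamma(\Z[X'])\overset{\iota}{\longrightarrow}\Phi_\Gamma(\Z[X])
\longrightarrow\Phi_\Gamma(Y)\longrightarrow0
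\]
is exact. Non-free orbits contribute nothing to the first two terms. These
terms are therefore $\Lambda_\Gamma^{a'}$ and $\Lambda_\Gamma^{a}$, where
$a'$ and $a$ are the numbers of free orbits in $X'$ and $X$.

Let $F\subset\Z[X']$ be the span of the free orbits. Since
$\Ext^1_\Gamma(Y,\Z[\Gamma])=\Ext^1_\Z(Y,\Z)=0$, the projection
$\Z[X']\to F$ extends to a $\Gamma$-homomorphism $\Z[X]\to F$. The functor
$\Phi_\Gamma$ turns this projection into an isomorphism, so $\iota$ has a
left inverse. Thus
$\Lambda_\Gamma^{a}\simeq\Lambda_\Gamma^{a'}\oplus\Phi_\Gamma(Y)$, and the
lemma follows from the structure theorem for finitely generated abelian
groups.
\end{proof}

\begin{proposition}\label{prop:four}
None of the following lattices is quasi-permutation:
\begin{itemize}
\item[\rm(a)] the $\Sym_p$-lattice $P(\tA_{p-1})$, where $p\ge5$ is a
prime;
\item[\rm(b)] the $\Sym_3\times\Sym_3$-lattice which is the preimage in
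$P(\tA_2)^2$ of the line spanned by $(1,\pm1)$ in
$P(\tA_2)^2/Q(\tA_2)^2=\F_3^2$, for either sign;
\item[\rm(c)] $P(\tD_3)$, for the group of sign changes of an even number
of coordinates;
\item[\rm(d)] $Q(\tD_3)$, for the group of all sign changes of the
coordinates.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we suppose that a sequence \eqref{eq:res} exists.

\smallskip
(a) Index the basis vectors $e_i$ by $i\in\F_p$, and restrict to the group
$\Gamma$ of affine permutations $g\colon i\mapsto a_gi+b_g$. The lattice
$Y=Q(\tA_{p-1})$ is generated by the vectors $d_i=e_{i+1}-e_i$, whose sum
is $0$. The difference $d_i-d_{i-1}$ is fixed by $j\mapsto2i-j$. So all
$d_i$ have the same image in $\Phi_\Gamma(Y)$, and this group has order
dividing $p$. The surjection
\[
\lambda\colon Y\to\F_p,\qquad \sum y_ie_i\mapsto\sum iy_i,
\]
satisfies $\lambda(gy)=a_g\lambda(y)$, so it vanishes on $Y^g$ if
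$a_g\ne1$. If $g$ is a nontrivial translation, then $Y^g=0$. Therefore
$|\Phi_\Gamma(Y)|=p$.

The ring homomorphism $\Z[\Gamma]\to\F_p\times\F_p$ given by
$g\mapsto(a_g,a_g^{-1})$ is onto, because $p\ge5$. It kills $\nu_g$ for all
$g\ne1$: if $a_g\ne1$, use $(g-1)\nu_g=0$, and if $a_g=1$, then $g$ has
order $p$. Hence $|\Lambda_\Gamma|\ge p^2$, contrary to
Lemma~\ref{lem:free}.

\smallskip
(b) Restrict to $\Gamma=(\Z/3\Z)^2$. The dual lattice $Y$ is the preimage
of the orthogonal line, spanned by $(1,\mp1)$. So $Y$ meets each of the two
planes spanned by the components in $Q(\tA_2)$. These planes are the only
nonzero fixed spaces of elements $g\neq1$, whence
$\Phi_\Gamma(Y)=Y/Q(\tA_2)^2$ has order $3$. On the other hand,
$(a,b)\mapsto1+at$ defines a surjective ring homomorphism
$\Z[\Gamma]\to\F_3[t]/(t^2)$ that kills every $1+g+g^2$. Hence
$|\Lambda_\Gamma|\ge9$, again contrary to Lemma~\ref{lem:free}.

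\smallskip
(c) Here $\Gamma\simeq(\Z/2\Z)^2$ and $Y=Q(\tD_3)$. The three subgroups $C$
of order $2$ have fixed lattices $2\Z e_1$, $2\Z e_2$, $2\Z e_3$. So
$|\Phi_\Gamma(Y)|=4$, and $n_1=2$ by Lemma~\ref{lem:free} and
\eqref{eq:two}. The representation $Y\otimes\Q$ is the sum of the three
nontrivial characters of $\Gamma$. Comparing multiplicities of characters
in \eqref{eq:res}, we find
\[
n_1+n_C=1\ \text{ for each }C,\qquad n_1+\sum_Cn_C+n_\Gamma=0 .
\]
Thus $n_C=-1$ and $n_\Gamma=1$.

Since $Y^\Gamma=0$, sequence \eqref{eq:dual} shows that
$\widehat H^0(\Gamma,\Z[X'])$ maps onto $\widehat H^0(\Gamma,\Z[X])$. An
orbit $\Gamma/H$ contributes to these groups a cyclic summand of order
$|H|$. Multiplying both groups by $2$, we see that $X'$ has at least as
many fixed points as $X$. This contradicts $n_\Gamma=1$.

\smallskip
(d) Here $\Gamma\simeq(\Z/2\Z)^3$ and $Y=P(\tD_3)$. A vector fixed by
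$g\ne1$ has a zero coordinate, so $Y^g$ is generated by those $e_i$ that
$g$ fixes. Each $e_i$ has a stabilizer of order $4$. It follows that
$\Phi_\Gamma(Y)=Y/\Z^3$ has order $2$, and that $\Phi_{\Gamma/C}(Y^C)=0$
for each of the seven subgroups $C$ of order $2$.

Lemma~\ref{lem:free} gives $n_1=1$. The free $\Gamma/C$-orbits in $X/C$
correspond to the $\Gamma$-orbits in $X$ with stabilizer $1$ or $C$, and
likewise for $X'$. So the lemma, applied to $\Gamma/C$ and to
\eqref{eq:dual} with $H=C$, gives $n_1+n_C=0$. Now restrict \eqref{eq:res}
to a subgroup $E$ of order $4$. The number of free $E$-orbits in $X$, minus
that in $X'$, is
\[
2n_1+\sum_{C\not\subset E}n_C=2-4<0 .
\]
This contradicts Lemma~\ref{lem:free} for $E$.
\end{proof}

\begin{remark}
The assertions of Proposition~\ref{prop:four} are not new. Part (a) is due
to Le Bruyn \cite{LB}, part (b) is covered by \cite{BKLR}, part (c) is due
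to Voskresenski\u\i\ \cite{Vo}, and part (d) belongs to Kunyavski\u\i's
classification of three-dimensional tori \cite{Ku}. The comparison of a
character with its inverse in (a) is also a known device. For $p=5$ it
appears in \cite{Pre}, with Tate cohomology in place of $\Phi_\Gamma$.
\end{remark}

\section{Quasi-permutation lattices -- subsystems of type $m\tA_{p-1}$}
\label{sec:words}

\begin{subsec}\label{subsec:words}
Let $L$ be an intermediate lattice for $R$, and let $p$ be a prime. Let
$R'\subset R$ be a subsystem with $m$ components, all of type $\tA_{p-1}$,
and let $U$ be its span. Consider the subspace
\[
S=(L\cap U)/Q(R')\ \subset\ P(R')/Q(R')=\F_p^m .
\]
We call its elements the {\em words} of $R'$. The {\em size} of a word is
the cardinality of its support. A nonzero word is {\em minimal} if its
support is minimal, under inclusion, among the supports of nonzero words.
By subtracting a multiple of a minimal word so as to cancel a coordinate,
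one sees two things: the words supported within the support of a minimal
word are its multiples, and the minimal words span $S$.

For $p=2$, the subsystem is given by a set $\Sigma$ of $m$ pairwise
orthogonal roots, and {\em the words are the subsets of $\Sigma$ whose
half-sum lies in $L$}.
\end{subsec}

The description of lattices by subspaces of $\F_p^m$ goes back to
\cite{BKLR}, and for $p=2$ the next statement amounts to
\cite[Theorem 18.1]{BKLR}. The operations in its proof are known in coding
theory as shortening and puncturing.

\begin{proposition}\label{prop:words}
In the situation of Subsection~\ref{subsec:words}, suppose that $L$ is
quasi-permutation. Then:
\begin{itemize}
\item[\rm(i)] the size $w$ of any minimal word satisfies $w(p-1)\le2$;
\item[\rm(ii)] the supports of any two minimal words are equal or disjoint.
\end{itemize}
\end{proposition}

\begin{proof}
For $I\subset\{1,\dots,m\}$, call a subspace of $\F_p^I$ {\em admissible}
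if its preimage in $P(\tA_{p-1})^I$ is a quasi-permutation
$\Sym_p^I$-lattice. By Subsection~\ref{subsec:roots}, $S$ is admissible.
Admissibility is preserved by intersection with a coordinate subspace and
by projection onto a coordinate subspace. This is
Lemma~\ref{lem:operations}, where for $N$ we take the product of the
factors $\Sym_p$ at the discarded coordinates.

(i) Let $I$ be the support of a minimal word. Then $S\cap\F_p^I$ is an
admissible line, spanned by a vector without zero coordinates. If
$|I|(p-1)>2$, we can project it onto one coordinate when $p\ge5$, onto two
when $p=3$, and onto three when $p=2$. The preimage of the resulting line
is the lattice (a), (b) or (c) of Proposition~\ref{prop:four},
respectively; in the last case we take $\pm e_1,\pm e_2,\pm e_3$ as the
roots. This is a contradiction.

(ii) Suppose that two such supports are distinct and meet. By (i) and
minimality, $p=2$, both have two elements, and their union $I$ has three.
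The subspace $S\cap\F_2^I$ contains all vectors of even size and no vector
of size $1$, so it consists of the vectors of even size. With
$\pm2e_1,\pm2e_2,\pm2e_3$ as the roots, its preimage is $Q(\tD_3)$. This
contradicts Proposition~\ref{prop:four}(d).
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

\begin{subsec}\label{subsec:factors}
Let $L$ be an intermediate lattice for $R$. Denote by $R_i$ the irreducible
components of $R$, and by $V_i$, $W_i$, $Q_i$ their spans, Weyl groups and
root lattices. Let $\pi_i\colon V\to V_i$ be the projections. The sets $I$
of indices for which $\sum_{i\in I}\pi_i$ maps $L$ into itself are closed
under intersections and complements. The minimal nonempty ones therefore
form a partition. It gives a {\em unique} decomposition of the pair $(R,L)$
into a direct sum of indecomposable pairs. If $(R,L)$ comes from a
semisimple $\kbar$-group, this corresponds to a decomposition of the group
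into a direct product of normal subgroups.

The groups \eqref{eq:groups} correspond to the following pairs:
\begin{equation}\label{eq:lattices}
\begin{gathered}
P(\tA_2),\qquad Q(\tA_n)\ (n\ge1),\qquad Q(\tG_2),\\
\Z^n\ \text{ for }R=\tB_n,\ \tC_n\ (n\ge1)\ \text{ or }\ \tD_n\ (n\ge2).
\end{gathered}
\end{equation}
Here $\tB_1\simeq\tC_1\simeq\tA_1$, $\tB_2\simeq\tC_2$,
$\tD_2\simeq2\tA_1$ and $\tD_3\simeq\tA_3$.
\end{subsec}

\begin{theorem}\label{thm:lattices}
If $(R,L)$ is indecomposable and $L$ is quasi-permutation, then $(R,L)$ is
isomorphic to one of the pairs \eqref{eq:lattices}.
\end{theorem}

\begin{proof}
{\em Step 1: $R$ is irreducible.} For $\tB_2$ and $\tG_2$ all intermediate
lattices are listed. We go through the other types.

\smallskip
{\em Type $\tA_{n-1}$.} Suppose that a prime $p$ divides $[L:Q]$, and write
$n=mp$. Cut the $n$ coordinates into $m$ blocks of length $p$. The roots
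supported in a single block form a subsystem of type $m\tA_{p-1}$. The
vector with all blocks equal to $(\frac1p,\dots,\frac1p,\frac1p-1)$
generates the unique subgroup of order $p$ in $P/Q$, so it gives a nonzero
word. The coordinates of any element of $P$ are congruent to each other
modulo $\Z$, so all nonzero words have size $m$. By
Proposition~\ref{prop:words}(i) we have $m(p-1)\le2$, whence $n\le4$. The
only unlisted lattice with $n\le4$ is $P(\tA_3)\simeq P(\tD_3)$, and it is
excluded by Proposition~\ref{prop:four}(c).

\smallskip
{\em Types $\tB_n$ $(n\ge3)$ and $\tF_4$.} We must exclude
$L=\Z^n+\Z\cdot(\half,\dots,\half)$, where $n=4$ for $\tF_4$. For
$\Sigma=\{e_1,\dots,e_n\}$ the only nonzero word is $\Sigma$, contrary to
Proposition~\ref{prop:words}(i).

\smallskip
{\em Type $\tC_n$ $(n\ge3)$.} We must exclude $L=Q$. For
$\Sigma=\{2e_1,\dots,2e_n\}$ the words are the subsets of even size,
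contrary to Proposition~\ref{prop:words}(ii).

\smallskip
{\em Type $\tD_4$.} Take $\Sigma=\{e_1\pm e_2,\ e_3\pm e_4\}$. No half of a
root lies in $P$, the half-sum of any two elements of $\Sigma$ lies in
$P\smallsetminus Q$, and the half-sum of all four lies in $Q$. So $L=Q$
violates part (i) of Proposition~\ref{prop:words}, and $L=P$ violates part
(ii). The other three lattices are the images of $\Z^4$ under triality.

\smallskip
{\em Type $\tD_n$ $(n\ge5)$.} If $L\not\supset\Z^n$, then $L\cap\Z^n=Q$.
An element of $P$ with a zero coordinate lies in $\Z^n$, so the section of
$L$ by the span of $e_1,\dots,e_4$ is $Q(\tD_4)$, which we have just
excluded. If $L=P$, apply Lemma~\ref{lem:operations}(ii) to the group of
even sign changes and its subgroup $N$ fixing $e_1,e_2,e_3$. Since $n\ge5$,
these three vectors span $V^N$. The projection of $L$ is $P(\tD_3)$,
contrary to Proposition~\ref{prop:four}(c). Only $L=\Z^n$ remains.

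\smallskip
{\em Types $\tE_6$, $\tE_7$, $\tE_8$.} The simple roots
$\alpha_2,\dots,\alpha_5$ generate a subsystem of type $\tD_4$. The nonzero
classes in $P(\tD_4)/Q(\tD_4)$ are represented by the half-sums of two of
$\alpha_2,\alpha_3,\alpha_5$. None of these lies in $P$, because each pairs
non-integrally with $\alpha_1^\vee$ or $\alpha_6^\vee$. So the section of
$L$ is again the excluded lattice $Q(\tD_4)$.

\medskip
{\em Step 2: $R$ is reducible.} For every $i$, both $L\cap V_i$ and
$\pi_i(L)$ are quasi-permutation intermediate lattices for $R_i$, by
Lemma~\ref{lem:operations} with $N=\prod_{j\ne i}W_j$. By Step~1 both occur
in \eqref{eq:lattices}. Since $(R,L)$ is indecomposable, the inclusion
$L\cap V_i\subset\pi_i(L)$ is strict. There are just four strict inclusions
between listed lattices of the same irreducible root system:
\[
Q(\tA_2)\subset P(\tA_2),\quad Q(\tA_1)\subset P(\tA_1),\quad
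Q(\tB_2)\subset P(\tB_2),\quad Q(\tD_3)\subset\Z^3 .
\]
The first has index $3$ and the others have index $2$. In particular,
\begin{equation}\label{eq:Qi}
L\cap V_i=Q_i\quad\text{for all }i.
\end{equation}

The group $L/Q$ embeds into $\prod_i\pi_i(L)/Q_i$ and maps onto each
factor. If some $R_i$ were of type $\tA_2$, then $L/Q$ would contain an
element of order $3$. This element would be a nonzero word of the union of
the components of type $\tA_2$. By Proposition~\ref{prop:words}(i) there
would be a word of size $1$, contrary to \eqref{eq:Qi}.

So every $R_i$ is of type $\tA_1$, $\tB_2$ or $\tD_3$. Accordingly, let
$\Sigma_i\subset R_i$ consist of one root, of $e_1$ and $e_2$, or of
$e_1+e_2$ and $e_1-e_2$. If $h_i$ is the half-sum of $\Sigma_i$, then
$\pi_i(L)=Q_i+\Z h_i$. When $|\Sigma_i|=2$, this lattice does not contain
half of either root in $\Sigma_i$. Hence every word of
$\Sigma=\bigcup_i\Sigma_i$ is a union of some of the $\Sigma_i$. Moreover,
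every element of $L$ is congruent modulo $Q$ to a sum of some of the $h_i$.
So $L$ is generated by $Q$ and the half-sums of the minimal words.

Since $L\ne Q$, a minimal word exists. By \eqref{eq:Qi} it involves at
least two components, and by Proposition~\ref{prop:words}(i) its size is at
most $2$. It is therefore $\Sigma_i\cup\Sigma_j$ with $R_i$ and $R_j$ of
type $\tA_1$. By Proposition~\ref{prop:words}(ii), no other minimal word
involves $R_i$ or $R_j$. Thus the pair
\[
\bigl(R_i\cup R_j,\ Q_i+Q_j+\Z(h_i+h_j)\bigr)\simeq(\tD_2,\Z^2)
\]
is a direct summand of $(R,L)$, and so it equals $(R,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $G$ is stably Cayley, its character lattice is quasi-permutation by
Proposition~\ref{prop:criterion}. The indecomposable summands of this
lattice are sections of it, so Theorem~\ref{thm:lattices} applies to each
of them. Hence $G$ is a product of groups from \eqref{eq:groups}.
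Conversely, these groups are stably Cayley by
Proposition~\ref{prop:positive}, and a product of stably Cayley groups is
clearly stably Cayley.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Let $G$ be a stably Cayley semisimple $k$-group, with character lattice
$L$. Write $G_\kbar=\prod_jG_j$ and $L=\bigoplus_jL_j$ as in
Subsection~\ref{subsec:factors}. By Theorem~\ref{thm:closed}, each $G_j$
occurs in \eqref{eq:groups}. The decomposition is unique, so
$\Gal(\kbar/k)$ permutes the factors. Let $l_j$ be the fixed field of the
stabilizer of $j$. Then $G_j$ descends to an $l_j$-group $H_j$, and Galois
descent gives
\[
G\simeq\prod_jR_{l_j/k}H_j ,
\]
where now $j$ runs over representatives of the Galois orbits.

Fix $j$. The subgroup of $\Gamma_G$ generated by $W$ and the image of
$\Gal(\kbar/l_j)$ acts on $L_j$, with image $\Gamma_{H_j}$. The kernel $N$
of this action contains the Weyl groups of all the other factors, so
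$(L\otimes\Q)^N=L_j\otimes\Q$. By Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:operations}(ii), $L_j$ is a quasi-permutation
$\Gamma_{H_j}$-lattice.

Suppose that $H_j$ is an outer form of $\PGL_{2n}$ with $n\ge2$. Then
$L_j=Q(\tA_{2n-1})$ and $\Gamma_{H_j}=\Sym_{2n}\times\{\pm1\}$. For $n=2$
this is $Q(\tD_3)$ with a group containing all sign changes, contrary to
Proposition~\ref{prop:four}(d). For $n\ge3$, put
$\beta_i=e_{2i-1}-e_{2i}$, and let $\tau_i$ be the reflection in $\beta_i$.
Apply Lemma~\ref{lem:operations}(ii) to the abelian group
$\langle\tau_1,\dots,\tau_n,-1\rangle$ and its subgroup generated by
$-\tau_1\cdots\tau_n$. The projection is
\[
x\mapsto\half\sum_{i=1}^n(x_{2i-1}-x_{2i})\beta_i ,
\]
and the image of $L_j$ consists of the vectors $\half\sum c_i\beta_i$ with
$c_i\in\Z$ and $\sum c_i$ even. It is thus a quasi-permutation intermediate
lattice for $\{\pm\beta_1,\dots,\pm\beta_n\}$ whose words are the subsets
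of even size. This contradicts Proposition~\ref{prop:words}(ii). So $G$ has
the form stated in the theorem.

Conversely, each $l$-group $H$ allowed in the theorem is stably Cayley by
Proposition~\ref{prop:positive}. If $H\times_l\Gm^r$ is Cayley over $l$,
then restriction of scalars shows that $R_{l/k}H\times_k(R_{l/k}\Gm)^r$ is
Cayley over $k$. Conjugation is trivial on the torus $(R_{l/k}\Gm)^r$,
which is open in an affine space and hence $k$-birational to a split torus.
So $R_{l/k}H$ is stably Cayley, and so is any product of such groups.
\qed

\appendix
\section{Appendix: Resolutions for the listed groups}\label{app}

The following result is known. The resolutions below are those of
\cite[Appendix A]{BK}, slightly rewritten; the case of outer forms of
$\PGL_n$ goes back to Voskresenski\u\i\ and Klyachko \cite{VK}.

\begin{proposition}\label{prop:positive}
Let $H$ be a $k$-form of a group from \eqref{eq:groups}, other than an
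outer form of $\PGL_{2n}$ with $n\ge2$. Then $H$ is stably Cayley.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:criterion}, it suffices to give a sequence
\eqref{eq:res} for the character lattice $L$ of $H$. The group $\Gamma_H$
preserves the quadratic form
$\sum_{\alpha\in R}\langle x,\alpha^\vee\rangle^2$, which in each case is
proportional to the standard one.

\smallskip
{\em Orthogonal and symplectic groups.} Here $L=\Z^n$, so $\Gamma_H$
permutes the set $X=\{\pm e_1,\dots,\pm e_n\}$. The map
$e_i\mapsto[e_i]-[-e_i]$ identifies $L$ with the kernel of the surjection
$\Z[X]\to\Z[X/\{\pm1\}]$.

\smallskip
{\em Inner forms of $\PGL_n$.} Here $\Gamma_H=\Sym_n$, and $L$ is the
kernel of the sum map $\Z^n\to\Z$.

\smallskip
{\em Outer forms of $\PGL_n$, $n$ odd.} Here
$\Gamma_H=\Sym_n\times\{\pm1\}$. Let $M$ be the permutation lattice of
integer $n\times2$ matrices, where $\Sym_n$ permutes the rows and $-1$
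interchanges the columns. The map $x\mapsto(x,-x)$ identifies $L$ with the
lattice of matrices whose row sums $r_i$ and column sums $c_1,c_2$ vanish.
Consider the equivariant map
\[
M\oplus\Z\to\Z^n\oplus\Z^2,\qquad
(A,t)\mapsto\bigl(r_1+t,\dots,r_n+t;\
c_1+\tfrac{n-1}2t,\ c_2+\tfrac{n-1}2t\bigr).
\]
The sum of the first $n$ coordinates of the image, minus the sum of the
last two, equals $t$. So the kernel is $L$. The map is onto, because any
integer row and column sums with equal totals are realized by an integer
matrix.

\smallskip
{\em Forms of $\SL_3$ and $\tG_2$.} Here $L$ is a hexagonal lattice. It is
similar to $Q(\tA_2)$, whose isometry group is $\Sym_3\times\{\pm1\}$. It
remains to restrict the previous resolution for $n=3$ to $\Gamma_H$.
\end{proof}

\begin{thebibliography}{BKLR}

\bibitem[BK]{BK}
M.~Borovoi and B.~Kunyavski\u\i,
{\em Stably Cayley semisimple groups},
Doc. Math., Extra Volume: Alexander S. Merkurjev's Sixtieth Birthday
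(2015), 85--112; arXiv:1401.5774.

\bibitem[BKLR]{BKLR}
M.~Borovoi, B.~Kunyavski\u\i, N.~Lemire and Z.~Reichstein,
{\em Stably Cayley groups in characteristic zero},
Int. Math. Res. Not. IMRN (2014), 5340--5397; arXiv:1207.1329.

\bibitem[Bou]{Bou}
N.~Bourbaki,
{\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem[CTS]{CTS}
J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc,
{\em La $R$-\'equivalence sur les tores},
Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 175--229.

\bibitem[CK]{CK}
A.~Cortella and B.~Kunyavski\u\i,
{\em Rationality problem for generic tori in simple groups},
J. Algebra 225 (2000), 771--793.

\bibitem[HKO]{HKO}
S.~Hasegawa, K.~Kanai and Y.~Oki,
{\em The rationality problem for multinorm one tori},
arXiv:2504.04078; part II, arXiv:2604.02848.

\bibitem[Ku]{Ku}
B.~Kunyavski\u\i,
{\em Three-dimensional algebraic tori},
Selecta Math. Soviet. 9 (1990), 1--21.

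\bibitem[LB]{LB}
L.~Le Bruyn,
{\em Generic norm one tori},
Nieuw Arch. Wisk. (4) 13 (1995), 401--407.

\bibitem[LL]{LL}
N.~Lemire and M.~Lorenz,
{\em On certain lattices associated with generic division algebras},
J. Group Theory 3 (2000), 385--405.

\bibitem[LPR]{LPR}
N.~Lemire, V.~L.~Popov and Z.~Reichstein,
{\em Cayley groups},
J. Amer. Math. Soc. 19 (2006), 921--967.

\bibitem[Le]{Le}
H.~W.~Lenstra, Jr.,
{\em Rational functions invariant under a finite abelian group},
Invent. Math. 25 (1974), 299--325.

\bibitem[Pre]{Pre}
{\em Retract rational complex varieties that are not stably rational},
preprint (2026), arXiv:2612.20331.

\bibitem[Sw]{Sw}
R.~G.~Swan,
{\em Invariant rational functions and a problem of Steenrod},
Invent. Math. 7 (1969), 148--158.

\bibitem[Vo]{Vo}
V.~E.~Voskresenski\u\i,
{\em Birational properties of linear algebraic groups},
Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970), 3--19.

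\bibitem[VK]{VK}
V.~E.~Voskresenski\u\i\ and A.~A.~Klyachko,
{\em Toroidal Fano varieties and root systems},
Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 237--263.

\end{thebibliography}

\end{document}
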